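\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\uno}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lip}{\textnormal{Lip}(S^1)}
\newcommand{\Lip}{\textnormal{Lip}(S^{n-1})}
\newcommand{\LipM}{\textnormal{Lip}(M)}
\newcommand{\norm}[1]{\|{#1}\|_{\textnormal{Lip}}}

\begin{document}

\title[Norm continuous valuations on $\Lip$]{A Banach--Ruziewicz theorem for valuations on Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq3$, we classify the rotation invariant valuations on the Lipschitz functions over $S^{n-1}$ which are continuous for the Lipschitz norm. They are the integrals of $K(f,\|\nabla f\|)$, with $K$ in an explicit class, and they are automatically continuous for the much weaker $\tau$-convergence. This automatic continuity fails on the circle, and it holds on a compact homogeneous manifold exactly when the fundamental group is finite. We also show that norm continuous valuations can be unbounded on bounded sets, while invariant ones cannot.
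\end{abstract}

\subjclass[2020]{52B45, 26A16, 28C10, 43A07}
\keywords{Geometric valuation theory, Lipschitz functions, automatic continuity, spectral gap, integral representation}

\maketitle

\tableofcontents

\section{Introduction and preliminaries}

Let $X$ be a set of real functions closed under the pointwise maximum $\vee$ and minimum $\wedge$. A map $V:X\longrightarrow\R$ is a \textit{valuation} if
$$
V(f\vee g)+V(f\wedge g)=V(f)+V(g)
$$
for all $f,g\in X$. The notion comes from convex geometry, where Hadwiger's theorem describes the continuous and rigid motion invariant valuations on convex bodies (see \cite{Schneider}). Its counterparts for $L^p(S^{n-1})$, $1\leq p<\infty$, and for $C(S^{n-1})$ say that a rotation invariant valuation which is continuous for the norm of the space has the form $\int K(f)$; see \cite{Klain,Tsang,TV,Villanueva}. This paper treats the same problem for Lipschitz functions.

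For a compact connected Riemannian manifold $M$, with normalized volume $\sigma$, let $\LipM$ be the Banach space of real Lipschitz functions with the norm
$$
\norm{f}=\max\{\|f\|_\infty,L(f)\},
$$
where $L(f)$ is the Lipschitz constant for the geodesic distance. On the sphere, the Euclidean distance gives an equivalent norm. A valuation is \textit{invariant} under a group $G$ of isometries if $V(f\circ\varphi)=V(f)$ for all $f$ and all $\varphi\in G$.

Valuations on $\Lip$ were first studied by Colesanti, Pagnini, Tradacete and Villanueva \cite{CPTV1,CPTV2}, under a hypothesis stronger than norm continuity. Write $f_k\overset\tau\rightarrow f$ if $f_k\to f$ uniformly, $\sup_kL(f_k)<\infty$ and $\nabla f_k\to\nabla f$ a.e., and call $V$ \textit{$\tau$-continuous} if this implies $V(f_k)\to V(f)$. In \cite{CPTV1}, the $\tau$-continuous valuations invariant under $\mathbf O(n)$ and under the addition of linear functions are classified; see \cite{CKP} for the second invariance alone. In \cite{CPTV2} it is asked whether all $\tau$-continuous, $\mathbf O(n)$-invariant valuations have the form
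\begin{equation}\label{eq:VK}
V_K(f)=\int_{S^{n-1}}K(f(x),\|\nabla f(x)\|)\,d\sigma(x),
\end{equation}
and this formula is proved for $n=2$ and piecewise linear $f$.

Norm continuous valuations are set aside in \cite[Section 2]{CPTV2}, because finitely additive measures produce examples with no integral representation. Even their boundedness on bounded sets is left open in \cite[Section 3]{CPTV2}. We will show that, for $n\geq3$, rotation invariance removes all these difficulties.

\begin{definition}
Let $\R_+=[0,\infty)$. A Borel function $K:\R\times\R_+\longrightarrow\R$ is an \emph{admissible kernel} if
\begin{enumerate}
\item[(K1)] $K$ is bounded on bounded sets;
\item[(K2)] $K(\lambda,\cdot)$ is continuous for every $\lambda\in\R$;
\item[(K3)] $K$ is jointly continuous at every point of $\R\times\{0\}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:main}
Let $n\geq3$. For $V:\Lip\longrightarrow\R$, the following are equivalent:
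\begin{enumerate}
\item[(i)] $V$ is a norm continuous and $\mathbf{SO}(n)$-invariant valuation;
\item[(ii)] $V$ is a $\tau$-continuous and $\mathbf O(n)$-invariant valuation;
\item[(iii)] $V=V_K$ for an admissible kernel $K$.
\end{enumerate}
The function $K(\lambda,\cdot)$ is determined by $V$ for a.e. $\lambda$. For $n=2$, conditions {\rm(ii)} and {\rm(iii)} remain equivalent, but some norm continuous and $\mathbf O(2)$-invariant valuations do not satisfy them.
\end{theorem}

The central point is the passage from norm continuity to $\tau$-continuity. We determine all the compact homogeneous spaces on which it is possible.

\begin{theorem}\label{t:homog}
Let a compact connected Lie group $G$ act smoothly and transitively by isometries on a Riemannian manifold $M$ of positive dimension. Every norm continuous $G$-invariant valuation $V$ on $\LipM$ is $\tau$-continuous if and only if $\pi_1(M)$ is finite. In this case, for every such $V$ and every $L>0$ there is $C_L$ such that
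\begin{equation}\label{eq:main}
|V(f)-V(g)|\leq C_L\,\sigma(\{f\neq g\})\qquad\text{whenever }\norm f,\norm g\leq L.
\end{equation}
\end{theorem}

The boundedness question has the following answer.

\begin{theorem}\label{t:bounded}
Let $n\geq2$. Every norm continuous and $\mathbf{SO}(n)$-invariant valuation on $\Lip$ is bounded on norm-bounded sets. Without invariance, this is false.
\end{theorem}

The contrast between the circle and the other spheres is familiar from the Banach--Ruziewicz problem. Margulis \cite{Margulis}, Sullivan \cite{Sullivan} and Drinfeld \cite{Drinfeld} proved, by means of a spectral gap, that the integral is the only rotation invariant mean on $L^\infty(S^{n-1})$ for $n\geq3$. Uniqueness fails on the circle by Banach's work \cite{Banach}. Slutsky \cite{Slutsky} has recently extended the uniqueness to finitely additive probabilities defined only on the Borel sets. We use the spectral gap as an input, and \eqref{eq:main} contains the uniqueness of the invariant mean. A valuation, however, does not come with an invariant measure: the effect of a perturbation depends on the function being perturbed, and rotations move that function too. In fact, \eqref{eq:main} fails for some bounded invariant valuations which are not norm continuous (see Section \ref{s:final}).

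The proof is organized as follows. Section \ref{s:norm} contains the elementary properties of valuations and the example on the circle. In Section \ref{s:bounded} we prove Theorem \ref{t:bounded}, and estimate perturbations supported on one ball. In Section \ref{s:packing} we use the spectral gap to separate rotated copies of an infinite family of balls. In Section \ref{s:small}, this and a Baire category argument show that invariant valuations are countably additive over such families, which leads to Theorem \ref{t:homog}. In Section \ref{s:densities} we attach a local density to each $C^1$ function, and in Section \ref{s:kernel} we extract the kernel from these densities. Section \ref{s:final} concludes the proof of Theorem \ref{t:main}.

\section{Norm continuous valuations on $\LipM$}\label{s:norm}

From now on, $M$ is a compact connected Riemannian manifold of positive dimension, and $G$ is a compact Lie group acting on it smoothly and transitively by isometries. Invariance refers to $G$. Balls are open and have a specified centre and radius, and $tB$ is the ball concentric with $B$ whose radius is $t$ times as large. Balls of equal radius are congruent, and there is $\kappa\geq1$ with
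$$
\sigma(3B)\leq\kappa\,\sigma(B)
$$
for every ball $B$. We write $h\prec A$ if $h$ vanishes outside $A$, and identify numbers with constant functions. Constants $C_L$ depend only on $M$, $L$ and the valuation under consideration, and may change from line to line.

We will freely use that $L(f)$ is the essential supremum of $\|\nabla f\|$, and that $\nabla f=0$ a.e. on $f^{-1}(Z)$ whenever $Z\subset\R$ is a null set. The next lemma is the Lusin--Whitney theorem \cite[Section 6.6.1]{EG}, carried to $M$ by a partition of unity.

\begin{lemma}\label{l:lusin}
There is $C>0$ such that for all $f\in\LipM$ and $\varepsilon>0$ some $u\in C^1(M)$ satisfies $\norm u\leq C\norm f$ and $\sigma(\{u\neq f\})<\varepsilon$.
\end{lemma}

Taking $\varepsilon=2^{-k}$, we see that every Lipschitz function is a $\tau$-limit of $C^1$ functions.

Given a valuation $V$ and $u\in\LipM$, we put
$$
V_u(h)=V(u+h)-V(u).
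$$
This is a valuation in $h$, and $V_u(h)=V_u(h\vee0)+V_u(h\wedge0)$. By induction, it satisfies the Inclusion-Exclusion Principle
\begin{equation}\label{eq:IE}
V_u\Big(\bigvee_{i=1}^Nh_i\Big)=\sum_{\emptyset\neq I\subset\{1,\dots,N\}}(-1)^{|I|-1}V_u\Big(\bigwedge_{i\in I}h_i\Big),
\end{equation}
as well as the formula with $\vee$ and $\wedge$ interchanged.

\begin{lemma}\label{l:local}
Let $V$ be a valuation on $\LipM$.
\begin{enumerate}
\item[(a)] If $u=u'$ on $\{h\neq0\}$, then $V_u(h)=V_{u'}(h)$.
\item[(b)] If $h_1h_2=0$, then $V_u(h_1+h_2)=V_u(h_1)+V_u(h_2)$.
\item[(c)] If $(h_j)$ is a countable family with $h_ih_j=0$ for $i\neq j$ and $\norm{h_j}\leq L$, then the pointwise sum $h=\sum_jh_j$ satisfies $\norm h\leq L$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the pairs $(u+h,u')$ and $(u'+h,u)$ have the same maximum and the same minimum. Part (b) is the identity $V_{u+h_1}(h_2)=V_u(h_2)$, a case of (a). For (c), we only need to compare points with $h_i(x)\neq0\neq h_j(y)$ and $i\neq j$. By connectedness, a shortest geodesic from $x$ to $y$ contains a point $z$ with $h_i(z)=h_j(z)=0$. Hence
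$$
|h(x)-h(y)|\leq L\dist(x,z)+L\dist(z,y)=L\dist(x,y).
$$
\end{proof}

The examples in this paper rest on the following observation.

\begin{lemma}\label{l:ultra}
Let $\mathcal U$ be an ultrafilter on the set $M$. If $V:\LipM\longrightarrow\R$ satisfies $V(f)=V(g)$ whenever $\{f=g\}\in\mathcal U$, then $V$ is a valuation.
\end{lemma}

\begin{proof}
Given $f,g$, we may assume by symmetry that $\{f\geq g\}\in\mathcal U$. Then $V(f\vee g)=V(f)$ and $V(f\wedge g)=V(g)$.
\end{proof}

\begin{proposition}\label{p:circle}
There is a non-zero, norm continuous and $\mathbf O(2)$-invariant valuation $V$ on $\lip$ such that $V(0)=0$ and $V(f+u)=V(f)$ for all $f\in\lip$, $u\in C^1(S^1)$. In particular, $V$ is not $\tau$-continuous.
\end{proposition}

\begin{proof}
Write $S^1=\R/2\pi\mathbb Z$. Let $\mathcal C$ be the set of valuations $V\geq0$ which vanish at $0$, are unchanged by the addition of $C^1$ functions, and satisfy $|V(f)-V(g)|\leq2L(f-g)$. It is convex, and compact for pointwise convergence.

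Fix a free ultrafilter $\omega$ on $\N$ and let $\partial f(x)=\lim_{l\to\omega}l\,(f(x+1/l)-f(x))$. For $y\in S^1$ and a sequence $t=(t_m)$ of positive numbers tending to $0$, set
$$
\ell_{y,t}(f)=\lim_{m\to\omega}\Big(\partial f(y+t_m)-\frac{f(y+t_m)-f(y)}{t_m}\Big).
$$
This linear functional vanishes on $C^1(S^1)$. Let $\mathcal U$ be the ultrafilter of the sets $A$ with $\lim_{m\to\omega}\lim_{l\to\omega}\uno_A(y+t_m+1/l)=1$. If $f$ vanishes on such a set, then $f(y+t_m)=\partial f(y+t_m)=0$ for all $m$ in a member of $\omega$, so $f(y)=0$ and $\ell_{y,t}(f)=0$. By Lemma \ref{l:ultra}, $|\ell_{y,t}|\in\mathcal C$.

Take a dense open set $U$ with $\sigma(U)=\frac12$, and a primitive $f_0$ of $\uno_U-\frac12$. The set $E$ where $f_0'$ exists and equals $-\frac12$ has measure $\frac12$. Let $F\subset S^1$ be finite. Since $\bigcap_{a\in F}(U-a)$ is dense, for each $y$ we can choose $t$ with $y+t_m+a\in U$ for all $m$ and all $a\in F$. Then $\ell_{y,t}(f_0(\cdot+a))=1$ whenever $a\in F$ and $y\in E-a$. Pick one $y$ in each atom of the algebra generated by the sets $E-a$, $a\in F$, and average the corresponding $|\ell_{y,t}|$, with the measures of the atoms as weights. We obtain $V\in\mathcal C$ with $V(f_0(\cdot+a))\geq\frac12$ for all $a\in F$.

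By compactness, the set of $V\in\mathcal C$ satisfying this inequality for all $a\in S^1$ is non-empty. It is compact, convex and stable under the abelian group $\mathbf{SO}(2)$, so it contains a fixed point $V$ by the Markov--Kakutani theorem. The valuation $f\mapsto V(f)+V(f(-\,\cdot))$ has the required properties.
\end{proof}

\section{Boundedness on norm-bounded sets}\label{s:bounded}

For $\tau$-continuous valuations on the sphere, boundedness is proved in \cite[Lemma 3.2]{CPTV2}. We borrow from that proof the idea of cutting a function at constant levels.

\begin{lemma}\label{l:bounded}
A norm continuous invariant valuation $V$ on $\LipM$ is bounded on norm-bounded sets.
\end{lemma}

\begin{proof}
Fix $L>0$ and $\lambda\in\R$. We claim that, for some $r>0$, $V_\lambda$ is bounded on the set of functions of norm at most $2L$ which vanish outside some ball of radius $r$. Suppose not, and take a sequence of pairwise disjoint balls $B_j$. By invariance, there are $h_j\prec B_j$ with $\norm{h_j}\leq2L$ and $|V_\lambda(h_j)|>j$. Let $h=\sum_jh_j\in\LipM$. The segment from $\lambda$ to $\lambda+h$ is compact, so there is $m\in\N$ such that $|V_{\lambda+th}(w)|\leq1$ for $0\leq t\leq1$ and $\norm w\leq2L/m$. By Lemma \ref{l:local}(a),
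$$
|V_\lambda(h_j)|=\Big|\sum_{i=0}^{m-1}V_{\lambda+ih_j/m}(h_j/m)\Big|=\Big|\sum_{i=0}^{m-1}V_{\lambda+ih/m}(h_j/m)\Big|\leq m
$$
for every $j$, a contradiction.

Take finitely many Lipschitz functions $\chi_i\geq0$, each vanishing outside a ball of radius $r$, with $\bigvee_i\chi_i=1$. Choose $0<\varepsilon_\lambda\leq L$ with $\varepsilon_\lambda L(\chi_i)\leq L$ for all $i$. If $0\leq h\leq\varepsilon_\lambda$ and $L(h)\leq L$, then $h=\bigvee_i\chi_ih$ and $\norm{\chi_ih}\leq2L$. The claim and \eqref{eq:IE} give a bound for $|V_\lambda(h)|$ independent of $h$. Non-positive functions are treated symmetrically. Thus $V$ is bounded on
$$
\{f:\|f-\lambda\|_\infty\leq\varepsilon_\lambda,\ L(f)\leq L\}.
$$

By compactness, there are $-L=a_0<\dots<a_k=L$ such that each $[a_{i-1},a_i]$ lies in some interval $(\lambda-\varepsilon_\lambda,\lambda+\varepsilon_\lambda)$. For $\norm f\leq L$, the valuation property gives
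$$
V(f\wedge a_i)-V(f\wedge a_{i-1})=V((f\wedge a_i)\vee a_{i-1})-V(a_{i-1}).
$$
The right-hand side is bounded independently of $f$. Summing over $i$ finishes the proof.
\end{proof}

Counting disjoint copies, as is done on the circle in \cite[Section 6]{CPTV2}, makes this bound proportional to the volume.

\begin{lemma}\label{l:ball}
Let $V$ be a norm continuous invariant valuation. If $B$ is a ball, $h\prec B$ and $\norm u,\norm h\leq L$, then $|V_u(h)|\leq C_L\sigma(B)$.
\end{lemma}

\begin{proof}
Let $B=B(x,r)$ and $\lambda=u(x)$. Take $0\leq\chi\leq1$ with $\chi=1$ on $B$, $\chi\prec2B$ and $L(\chi)\leq1/r$. The function $w=\chi\cdot(u-\lambda)$ has norm at most $3L$, and
$$
V_u(h)=V_{\lambda+w}(h)=V_\lambda(w+h)-V_\lambda(w).
$$
Let $\varphi_1(2B),\dots,\varphi_m(2B)$ be a maximal disjoint family of copies of $2B$. The balls $\varphi_i(4B)$ cover $M$, so $1/m\leq\kappa^2\sigma(B)$. If $g$ is $w$ or $w+h$, then Lemmas \ref{l:local} and \ref{l:bounded} give
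$$
m|V_\lambda(g)|=\Big|V_\lambda\Big(\sum_{i=1}^mg\circ\varphi_i^{-1}\Big)\Big|\leq C_L,
$$
and the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bounded}]
By Lemma \ref{l:bounded}, only the counterexample remains. Identify a geodesic arc of length one with $[0,1]$. To each strictly increasing sequence $s=(s_1,s_2,\dots)$ of positive integers associate the point $x_s=\sum_k4^{-s_k}$, and let $X$ be the set of these points. If $m$ is the least integer occurring in exactly one of $s$ and $s'$, then
$$
\tfrac23\,4^{-m}\leq|x_s-x_{s'}|\leq\tfrac43\,4^{-m},\qquad|4^{-s_k}-4^{-s'_k}|\leq4^{-m}\quad\text{for all }k.
$$
Hence $f_k(x_s)=4^{-s_k}$ extends to a function $f_k\in\Lip$ with $\norm{f_k}\leq\frac32$.

Call $T\subset X$ \textit{$k$-thin} if, for $x_s\in T$, the term $s_k$ is determined by $s_1,\dots,s_{k-1}$, and \textit{thin} if it is $k$-thin for some $k$. Finitely many thin sets cannot cover $X$: to avoid them, we choose $s_1,s_2,\dots$ in turn, excluding finitely many values at each step. So there is an ultrafilter $\mathcal U$ on $S^{n-1}$ containing $X\setminus T$ for every thin $T$. The formula
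$$
p(f)=\inf_{A\in\mathcal U}L(f|_A)
$$
defines a seminorm with $p(f)\leq\norm f$.

Let $k<l$ and $A\in\mathcal U$. As $A\cap X$ is not $k$-thin, there are $x_s,x_{s'}\in A$ with $s_i=s'_i$ for $i<k$ and $m:=s_k<s'_k$. Then $(f_k-f_l)(x_s)\geq\frac344^{-m}$ and $(f_k-f_l)(x_{s'})\leq\frac144^{-m}$. It follows that $p(f_k-f_l)\geq\frac38$. Set
$$
V(f)=\sum_{k=1}^\infty k\max\{0,1-8p(f-f_k)\}.
$$
On any ball of radius $\frac1{16}$ in $\Lip$, all terms but at most one vanish identically, so $V$ is norm continuous. It is a valuation by Lemma \ref{l:ultra}, and $V(f_k)=k$.
\end{proof}

\section{Packing rotated families of balls}\label{s:packing}

We say that the action of $G$ on $M$ has a \textit{spectral gap} if there are $\rho<1$ and $\psi_1,\dots,\psi_p\in G$, not necessarily distinct, such that
\begin{equation}\label{eq:gap}
\Big\|\frac1p\sum_{i=1}^pF\circ\psi_i\Big\|_2\leq\rho\|F\|_2\qquad\text{for all }F\in L^2(M)\text{ with }\int F\,d\sigma=0.
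\end{equation}
Taking powers of the averaging operator, we can then make $\rho$ as small as we wish. We will use the following known result.

\begin{theorem}\label{t:gap}
Every transitive action of a compact connected semisimple Lie group has a spectral gap.
\end{theorem}

For $\mathbf{SO}(n)$ acting on $S^{n-1}$, $n\geq3$, this is due to Margulis, Sullivan and Drinfeld \cite{Margulis,Sullivan,Drinfeld}. For any compact connected simple group acting on itself, see \cite[Theorem 1.2]{BdS}. The general case follows, since the property passes to finite products and to quotients.

Spectral gaps were used in \cite{GMP} to equidecompose measurable sets. We need a statement in which balls of infinitely many sizes are moved without being cut, by isometries taken from a prescribed open set.

\begin{lemma}\label{l:packing}
Assume that the action has a spectral gap. Let $W\subset G$ be non-empty and open, and let $\eta>0$. There are $\varphi_1,\dots,\varphi_k\in W$ and $\varepsilon>0$ with the following property. If $(B_j)_{j\in J}$ is a countable family of balls such that the $2B_j$ are pairwise disjoint and $\sum_j\sigma(2B_j)\leq\varepsilon$, then there is $P\subset\{1,\dots,k\}\times J$ such that
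\begin{enumerate}
\item[(a)] each $j\in J$ occurs in at least $k/4$ pairs $(i,j)\in P$;
\item[(b)] $P$ splits into at most $\eta k$ classes, in each of which the balls $\varphi_iB_j$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $G$ by $N$ right translates of $W$. Choose $\alpha\geq1$ large, and then $\rho,\varepsilon>0$ small, so that
\begin{equation}\label{eq:choice}
\alpha\varepsilon+4N^2\kappa^2\Big(\frac\kappa\alpha+\rho^2\Big)\leq\frac\eta2.
\end{equation}
Take $\psi_1,\dots,\psi_p$ satisfying \eqref{eq:gap} for this $\rho$. After reordering, some translate $W\psi$ contains $\psi_1,\dots,\psi_k$, with $k\geq p/N$. Let $\varphi_i=\psi_i\psi^{-1}$ and $TF=\frac1k\sum_{i\leq k}F\circ\varphi_i$. For $F\geq0$ we have $(TF)\circ\psi\leq\frac Np\sum_{i\leq p}F\circ\psi_i$. Therefore every Borel set $H$ satisfies
\begin{equation}\label{eq:expansion}
\|T\uno_H\|_2^2\leq N^2\big(\sigma(H)^2+\rho^2\sigma(H)\big).
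\end{equation}

Let $\mathcal T=\{t\in[0,2/k]^k:\sum_it_i=1\}$, and suppose first that $J$ is finite. Given a Borel probability measure $\nu$ on $M$, define
$$
w(E)=\min_{t\in\mathcal T}\sum_{i=1}^kt_i\,\nu(\varphi_iE).
$$
This set function is monotone, superadditive on disjoint Borel sets, and takes values in $[0,1]$. We claim that
\begin{equation}\label{eq:dual}
\sum_{j\in J}w(2B_j)\leq\frac\eta2.
\end{equation}

Call a ball $R$ \textit{heavy} if $w(R)>\alpha\sigma(R)$. The balls $2B_j$ which are not heavy contribute at most $\alpha\varepsilon$. If $2B_j$ is heavy, let $R_j=3^m(2B_j)$, with $m\geq0$ the largest integer for which this ball is heavy; it exists because $M$ is not heavy. By Vitali's covering lemma, there is a disjoint subfamily $\mathcal R$ of the $R_j$'s such that every $R_j$ lies in $3R$ for some $R\in\mathcal R$. Let $\Omega$ be the union of $\mathcal R$. The balls $3R$ are not heavy, so superadditivity gives
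\begin{equation}\label{eq:heavy}
\sum_{2B_j\text{ heavy}}w(2B_j)\leq\sum_{R\in\mathcal R}w(3R)\leq\alpha\kappa\,\sigma(\Omega).
\end{equation}

Let $H$ be the union of those balls $\varphi_iR$, $R\in\mathcal R$, for which $\nu(\varphi_iR)>\alpha\sigma(R)$. A second application of the covering lemma gives $\sigma(H)\leq\kappa/\alpha$. For each $R\in\mathcal R$, at least $k/2$ indices $i$ satisfy $\nu(\varphi_iR)>\alpha\sigma(R)$. Indeed, otherwise the uniform distribution on the remaining indices would belong to $\mathcal T$, and $R$ would not be heavy. Thus $T\uno_H\geq\frac12$ on $\Omega$, and \eqref{eq:expansion} yields
$$
\sigma(\Omega)\leq4N^2\Big(\frac{\kappa^2}{\alpha^2}+\rho^2\frac\kappa\alpha\Big).
$$
Together with \eqref{eq:heavy} and \eqref{eq:choice}, this proves \eqref{eq:dual}.

The sets $\varphi_i(2B_j)$ generate a finite algebra, so the finite-dimensional minimax theorem applies:
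$$
\min_{t\in\mathcal T^J}\max_{x\in M}\sum_{i,j}t_{ij}\uno_{\varphi_i(2B_j)}(x)=\max_\nu\min_{t\in\mathcal T^J}\sum_{i,j}t_{ij}\,\nu(\varphi_i(2B_j)).
$$
By \eqref{eq:dual}, there is $t\in\mathcal T^J$ with
\begin{equation}\label{eq:fractional}
\sum_{i,j}t_{ij}\uno_{\varphi_i(2B_j)}(x)\leq\frac\eta2\qquad\text{for every }x\in M.
\end{equation}
If $J$ is infinite, we reach the same conclusion by applying this to its finite subsets and using the compactness of $\mathcal T^J$.

Set $P=\{(i,j):t_{ij}\geq1/(2k)\}$. For fixed $j$, the weights of the pairs in $P$ add up to at least $\frac12$, and each is at most $2/k$. This gives (a). By \eqref{eq:fractional}, each point lies in $\varphi_i(2B_j)$ for at most $\lfloor\eta k\rfloor$ pairs $(i,j)\in P$. Only finitely many radii exceed any given positive number, so we can list $P$ in order of non-increasing radius. If a ball listed before $\varphi_iB_j$ meets it, then its double contains the centre of $\varphi_iB_j$. So does $\varphi_i(2B_j)$ itself, and hence there are at most $\lfloor\eta k\rfloor-1$ such earlier balls. Colouring the list greedily with $\lfloor\eta k\rfloor$ colours, we obtain (b).
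\end{proof}

\section{Functions supported on sets of small measure}\label{s:small}

In the next two lemmas we assume that the action has a spectral gap and that $V$ is a norm continuous invariant valuation. Note that the series $\sum_jh_j$ below need not converge in norm.

\begin{lemma}\label{l:countable}
Let $u\in C^1(M)$, and let $(B_j)_{j\in\N}$ be balls such that the $2B_j$ are pairwise disjoint. If $h_j\prec B_j$ and $\norm{h_j}\leq L$ for every $j$, then
$$
V_u\Big(\sum_{j\in\N}h_j\Big)=\sum_{j\in\N}V_u(h_j).
$$
\end{lemma}

\begin{proof}
By Lemma \ref{l:bounded}, $C=\sup\{|V_u(h)|:\norm h\leq L\}$ is finite. For $A\subset\N$ and $\varphi\in G$, put $h_A=\sum_{j\in A}h_j$ and
$$
\mu_\varphi(A)=V_u(h_A\circ\varphi^{-1})=V(u\circ\varphi+h_A)-V(u).
$$
By Lemma \ref{l:local}, $\mu_\varphi$ is a finitely additive signed measure on the subsets of $\N$, of total variation at most $2C$. We regard it as an element of $\ell_\infty^*$ and denote its variation measure by $|\mu_\varphi|$. We have to prove that $\mu_{\rm id}$ belongs to the subspace $\ell_1$.

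Since $u$ is of class $C^1$, the map $\varphi\mapsto u\circ\varphi$ is norm continuous. Hence $\varphi\mapsto\mu_\varphi(A)$ is continuous for every $A$, and $\varphi\mapsto\mu_\varphi$ is weak$^*$ continuous. By Grothendieck's theorem \cite{Grothendieck}, weak$^*$ convergent sequences in $\ell_\infty^*$ converge weakly. As $G$ is metrizable, $\varphi\mapsto\mu_\varphi$ is therefore weakly continuous. Its range lies in the closed linear span of the image of a countable dense subset of $G$, so it is norm separable.

Fix $\delta>0$ and an open neighbourhood $O$ of the identity. Cover the range by countably many closed balls of radius $\delta$. They are weakly closed, so their preimages are closed. By Baire's theorem, there is a non-empty open set $W\subset O$ such that
\begin{equation}\label{eq:osc}
\|\mu_\varphi-\mu_{\varphi'}\|\leq2\delta\qquad\text{for all }\varphi,\varphi'\in W.
\end{equation}

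Let $\varphi\in W$ and $\eta>0$, and take $\varphi_1,\dots,\varphi_k$ and $\varepsilon$ from Lemma \ref{l:packing}. There is a cofinite set $J\subset\N$ with $\sum_{j\in J}\sigma(2B_j)\leq\varepsilon$; let $P$ be the corresponding set of pairs. For $Q\subset P$ write $Q_i=\{j:(i,j)\in Q\}$. If $Q$ is one of the classes in Lemma \ref{l:packing}(b) and $A_i\subset Q_i$, then Lemma \ref{l:local} gives
$$
\Big|\sum_{i=1}^k\mu_{\varphi_i}(A_i)\Big|=\Big|V_u\Big(\sum_{i=1}^kh_{A_i}\circ\varphi_i^{-1}\Big)\Big|\leq C.
$$
The sets $A_i$ being arbitrary, we get $\sum_i|\mu_{\varphi_i}|(Q_i)\leq2C$. Summing over the classes, and using Lemma \ref{l:packing}(a) and \eqref{eq:osc}, we find
$$
\frac k4\,|\mu_\varphi|(J)\leq\sum_{i=1}^k|\mu_\varphi|(P_i)\leq\sum_{i=1}^k|\mu_{\varphi_i}|(P_i)+2\delta k\leq2C\eta k+2\delta k.
$$
Since $J$ is cofinite and $\eta$ is arbitrary, $\dist(\mu_\varphi,\ell_1)\leq8\delta$.

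The set $\{\mu:\dist(\mu,\ell_1)\leq8\delta\}$ is closed and convex, hence weakly closed. It contains $\mu_\varphi$ for some $\varphi$ in every neighbourhood of the identity, so it contains $\mu_{\rm id}$. Letting $\delta\to0$, we conclude that $\mu_{\rm id}\in\ell_1$.
\end{proof}

\begin{lemma}\label{l:small}
The valuation $V$ satisfies \eqref{eq:main} and is $\tau$-continuous.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:C1}
|V_u(h)|\leq C_L\,\sigma(\{h\neq0\})\qquad\text{if }u\in C^1(M)\text{ and }\norm u,\norm h\leq L.
\end{equation}
Treating $h\vee0$ and $h\wedge0$ separately, we may assume by symmetry that $h\geq0$. Let $U=\{h>0\}$. If $U=M$, Lemma \ref{l:bounded} applies. Otherwise, the $5r$-covering lemma gives countably many balls $B_j=B(x_j,r_j)$, with $x_j\in U$ and $r_j=\frac1{10}\dist(x_j,M\setminus U)$, such that the $\frac1{10}B_j$ are disjoint and the $\frac12B_j$ cover $U$. If $2B_i$ meets $2B_j$, then $\frac23\leq r_i/r_j\leq\frac32$. Comparing volumes, we see that each $2B_j$ meets fewer than $N$ of the other doubled balls, where $N$ depends only on $M$. Thus the indices split into sets $J_1,\dots,J_N$, within each of which the balls $2B_j$ are disjoint.

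Take $0\leq\chi_j\leq1$ with $\chi_j=1$ on $\frac12B_j$, $\chi_j\prec B_j$ and $L(\chi_j)\leq2/r_j$. Since $h\leq11Lr_j$ on $B_j$, we have $\norm{\chi_jh}\leq23L$. The functions $h^a=\sum_{j\in J_a}\chi_jh$ obey the same bound, and $h=h^1\vee\dots\vee h^N$. Let $h'$ be the minimum of a subfamily of them containing $h^a$. Then $h'=\sum_{j\in J_a}h'\wedge(\chi_jh)$. Lemma \ref{l:countable} (or Lemma \ref{l:local}, if $J_a$ is finite) and Lemma \ref{l:ball} give
$$
|V_u(h')|\leq C_L\sum_{j\in J_a}\sigma(B_j)\leq C_L\,\sigma(U).
$$
Now \eqref{eq:C1} follows from \eqref{eq:IE}.

Given $f,g$ of norm at most $L$ and $\varepsilon>0$, choose $u$ for $f$ as in Lemma \ref{l:lusin}. By \eqref{eq:C1},
$$
|V(f)-V(g)|\leq|V_u(f-u)|+|V_u(g-u)|\leq C_L\big(2\varepsilon+\sigma(\{f\neq g\})\big).
$$
This proves \eqref{eq:main}.

Finally, let $f_k\overset\tau\rightarrow f$ and $w_k=f_k-f$. We apply the usual Lipschitz truncation. Let $m_k$ be the Hardy--Littlewood maximal function of $\|\nabla w_k\|$. Since $\nabla w_k\to0$ in $L^1$, the weak type $(1,1)$ inequality gives positive numbers $t_k\to0$ with $\sigma(\{m_k>t_k\})\to0$. For $x,y$ outside a null set,
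$$
|w_k(x)-w_k(y)|\leq C\dist(x,y)\,(m_k(x)+m_k(y)),
$$
where $C$ depends only on $M$ (see \cite[Theorem 3.2]{HK}). By McShane's extension theorem, followed by truncation at $\pm\|w_k\|_\infty$, there is $\tilde w_k$ which equals $w_k$ a.e. on $\{m_k\leq t_k\}$ and satisfies $\norm{\tilde w_k}\leq\max\{\|w_k\|_\infty,2Ct_k\}$. Then $V(f_k)-V(f+\tilde w_k)\to0$ by \eqref{eq:main}, and $V(f+\tilde w_k)\to V(f)$ by norm continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:homog}]
Write $M=G/H$. The commutator subgroup $G'$ is compact, connected and semisimple. Suppose that it acts transitively. Then $\pi_1(M)$ is finite, because $\pi_1(G')$ is finite and the stabilizer has finitely many components. In this case Theorem \ref{t:gap} and Lemma \ref{l:small} give \eqref{eq:main} and $\tau$-continuity.

Suppose now that $G'$ is not transitive. Then $G/G'H$ is a non-trivial torus, so there is a surjective character $\chi:G\longrightarrow S^1$ which is trivial on $H$. The map $\Phi:M\longrightarrow S^1$, $\Phi(\varphi H)=\chi(\varphi)$, is an equivariant submersion. Its differential has constant norm $c>0$, and it sends $\sigma$ to the normalized arc length. The group $\pi_1(M)$ is infinite, since otherwise $\Phi$ would lift to a real function on $M$ without critical points.

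Consider the means (positive unital functionals) $m$ on $L^\infty(S^1)$ with $m(\uno_U)=1$ for every dense open set $U$. They form a convex, weak$^*$ compact and rotation invariant set, which is non-empty because finite intersections of dense open sets have positive measure. By the Markov--Kakutani theorem, it contains a rotation invariant mean $m$. Let $\mathbb E:L^\infty(M)\longrightarrow L^\infty(S^1)$ be the conditional expectation given $\Phi$. Then
$$
V(f)=m\big(\mathbb E\|\nabla f\|\big)
$$
is a norm continuous invariant valuation. Take dense open sets $U_k\subset S^1$ of normalized measure $2^{-k}$, and let $g_k$ be the primitive of $\uno_{U_k}-2^{-k}$ vanishing at $0$. Then $g_k\circ\Phi\overset\tau\rightarrow0$, whereas $V(g_k\circ\Phi)=c(1-2^{-k})$. So $V$ is not $\tau$-continuous.
\end{proof}

\section{The densities $D_u$}\label{s:densities}

No spectral gap is needed in this section or the next. We fix a norm continuous invariant valuation $V$ and $L>0$, and let
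$$
X_L=\{u\in C^1(M):\norm u<L\}.
$$
To localize $V$, we will round functions to a finite lattice. There we will use the following lemma, an instance of the uncrossing argument familiar from the theory of submodular functions.

\begin{lemma}\label{l:uncross}
Let $\Lambda$ be a finite sublattice of $\R^m$ and $F$ a valuation on $\Lambda$. For a probability measure $\pi$ on $\Lambda$, the integral $\int F\,d\pi$ depends only on the distributions of the $m$ coordinates under $\pi$.
\end{lemma}

\begin{proof}
Among the probability measures on $\Lambda$ with the same coordinate distributions and the same integral of $F$ as $\pi$, let $\pi'$ maximize the integral of $(\sum_ia_i)^2$. If its support contained incomparable points $a,b$, we could increase this integral by moving equal small masses from $a$ and $b$ to $a\vee b$ and $a\wedge b$, which preserves the constraints. So $\pi'$ is supported on a chain. Consequently
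$$
\pi'(\{a\leq t\})=\min_i\pi'(\{a_i\leq t_i\})\qquad\text{for all }t\in\R^m,
$$
and $\pi'$ is determined by the coordinate distributions.
\end{proof}

\begin{proposition}\label{p:density}
There are functions $D_u\in L^\infty(M)$, $u\in X_L$, such that
\begin{enumerate}
\item[(D1)] $\|D_u\|_\infty\leq C_L$ and $V(u)=\int_MD_u\,d\sigma$;
\item[(D2)] $D_{u\circ\varphi}=D_u\circ\varphi$ for all $\varphi\in G$;
\item[(D3)] $D_u=D_v$ a.e. on every open set where $u=v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0<s\leq1$; no constant below depends on $s$. Take a maximal $s$-separated set $\{x_1,\dots,x_m\}$, the balls $B_i=B(x_i,2s)$, and a partition of unity $\chi_i\prec B_i$ with $L(\chi_i)\leq C/s$. Call $i\neq j$ \textit{adjacent} if $B_i\cap B_j\neq\emptyset$. Comparing volumes, we can choose colours $c_i\in\{1,\dots,N\}$, with $N$ depending only on $M$, so that adjacent indices have different colours.

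Let $\delta=4Ls$. For $\norm f\leq L$, let $a_i(f)$ be the largest element of $\delta(c_i+N\mathbb Z)$ not exceeding $f(x_i)$, and set
$$
Qf=\sum_{i=1}^ma_i(f)\chi_i.
$$
The map $f\mapsto a(f)=(a_i(f))_i$ preserves $\vee$ and $\wedge$, so its range is a finite sublattice $\Lambda$ of $\R^m$.

We claim that $Q$ preserves $\vee$ and $\wedge$ too. Suppose that $a_i(f)<a_i(g)$ and $a_j(g)<a_j(f)$ for adjacent $i,j$. Then
$$
f(x_i)<a_i(g)\leq g(x_i)\qquad\text{and}\qquad g(x_j)<a_j(f)\leq f(x_j).
$$
Hence $a_j(f)-a_i(g)<f(x_j)-f(x_i)\leq\delta$ and $a_i(g)-a_j(f)<g(x_i)-g(x_j)\leq\delta$. This is impossible, since $a_i(g)-a_j(f)$ is a non-zero integer multiple of $\delta$. Therefore, for each $x\in M$, the restrictions of $a(f)$ and $a(g)$ to $\{i:x\in B_i\}$ are comparable, and the claim follows.

Thus $a\mapsto V(\sum_ia_i\chi_i)$ is a valuation on $\Lambda$. Let $u\in X_L$, let $\varphi$ be distributed according to the Haar probability measure $d\varphi$ of $G$, and $y$ according to $\sigma$. Then $a_i(u\circ\varphi)$ and $a_i(u(y))$ have the same distribution, where $u(y)$ is regarded as a constant function. By Lemma \ref{l:uncross},
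\begin{equation}\label{eq:average}
\int_GV\big(Q(u\circ\varphi)\big)\,d\varphi=\int_MV\big(Q(u(y))\big)\,d\sigma(y).
\end{equation}

Next we split the rounding error into local terms. For $\norm f\leq L$, put
$$
h_i=\chi_i\cdot(f-a_i(f)),\qquad f_i=f-\sum_{j>i}h_j,\qquad\Delta_i(f)=V_{f_{i-1}}(h_i).
$$
As $f_0=Qf$ and $f_m=f$, we have
\begin{equation}\label{eq:telescope}
V(f)=V(Qf)+\sum_{i=1}^m\Delta_i(f).
\end{equation}
On $B_i$ we have $|f-a_i(f)|\leq(4N+2)Ls$, so $\norm{h_i}\leq C_L$. Applying Lemma \ref{l:local}(c) to each colour, we get $\norm{f_i}\leq C_L$. Hence $|V(Qf)|\leq C_L$ and $|\Delta_i(f)|\leq C_L\sigma(B_i)$, by Lemmas \ref{l:bounded} and \ref{l:ball}. By Lemma \ref{l:local}(a), $\Delta_i(f)$ depends only on the restriction of $f$ to $B(x_i,4s)$.

Define $D_u^s\in L^\infty(M)$ by its action on $\zeta\in L^1(M)$:
$$
\int_M\zeta D^s_u\,d\sigma=\int_M\zeta(y)V\big(Q(u(y))\big)\,d\sigma(y)+\sum_{i=1}^m\int_G\zeta(\varphi x_i)\,\Delta_i(u\circ\varphi)\,d\varphi.
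$$
The integrands are measurable, since $a(u\circ\varphi)$ and $a(u(y))$ are Borel maps with finitely many values and $\varphi\mapsto u\circ\varphi$ is norm continuous. As $\sum_i\sigma(B_i)\leq N$, we have $\|D_u^s\|_\infty\leq C_L$. By \eqref{eq:average}, \eqref{eq:telescope} and the invariance of $V$, the integral of $D_u^s$ is $V(u)$. The left invariance of Haar measure gives (D2) for $D^s_u$. Finally, $\int\zeta D_u^s\,d\sigma$ depends only on the values of $u$ within distance $4s$ of the support of $\zeta$. We can therefore take $D_u$ to be the weak$^*$ limit of $D_u^{1/l}$ along a fixed free ultrafilter on $\N$.
\end{proof}

\section{Definition of the kernel $K(\lambda,\gamma)$}\label{s:kernel}

We now take $M=S^{n-1}$, with $G=\mathbf{SO}(n)$ if $n\geq3$ and $G=\mathbf O(2)$ if $n=2$. In both cases $G$ is transitive on unit tangent vectors. Gradients are regarded as vectors of $\R^n$. We will differentiate the densities on small balls, in the spirit of the blow-up methods for local functionals of \cite{Alberti,BFM}.

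Let $|\lambda|<L$, $0\leq\gamma<L$ and $\delta>0$. Take $x\in S^{n-1}$ and $\xi\perp x$ with $\|\xi\|=\gamma$. Let $A_\delta(\lambda,\gamma)$ be the set of all averages $\sigma(B)^{-1}\int_BD_v\,d\sigma$, where $B=B(x,r)$, $v\in X_L$ and
$$
0<r<\delta,\qquad|v(x)-\lambda|<\delta r,\qquad\sup_B\|\nabla v-\xi\|<\delta.
$$
By (D2), this set does not depend on $x$ or $\xi$. It increases with $\delta$ and lies in $[-C_L,C_L]$. It is non-empty, as we see from $v(y)=\lambda+\varepsilon\sin(\langle\xi,y\rangle/\varepsilon)$, taking $\varepsilon$ and then $r$ small. Define
$$
K_L^+(\lambda,\gamma)=\lim_{\delta\to0^+}\sup A_\delta(\lambda,\gamma),\qquad K_L^-(\lambda,\gamma)=\lim_{\delta\to0^+}\inf A_\delta(\lambda,\gamma).
$$
The conditions on $(v,r)$ are open in $(\lambda,\gamma)$, so $\sup A_\delta$ and $\inf A_\delta$ are semicontinuous. Hence $K_L^-\leq K_L^+$ are bounded Borel functions. Moreover, $A_\delta(\lambda,\gamma')\subset A_{2\delta}(\lambda,\gamma)$ for $|\gamma-\gamma'|<\delta$. It follows that
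\begin{equation}\label{eq:cont}
K^+_L(\lambda,\cdot)\text{ is continuous at }\gamma\text{ whenever }K_L^+(\lambda,\gamma)=K_L^-(\lambda,\gamma).
\end{equation}

\begin{lemma}\label{l:blowup}
For every $u\in X_L$,
$$
V(u)=\int K_L^+(u,\|\nabla u\|)\,d\sigma=\int K_L^-(u,\|\nabla u\|)\,d\sigma.
$$
In particular, $K^\pm_L(\lambda,0)=V(\lambda)$.
\end{lemma}

\begin{proof}
Let $F=K_L^+(u,\|\nabla u\|)$ and $\delta,\theta\in(0,1)$. At every Lebesgue point $x$ of $F$ there are arbitrarily small balls $B=B(x,r)$, with $r<\delta$, and functions $v\in X_L$ such that
$$
|v(x)-u(x)|<\delta r,\qquad\sup_B\|\nabla v-\nabla u\|<2\delta,\qquad\int_BD_v\,d\sigma\geq\int_B(F-\delta)\,d\sigma.
$$
By Vitali's covering theorem, finitely many disjoint balls $B_i$ of this kind cover a set of measure at least $1-\delta$. Let $r_i$ and $v_i$ be the corresponding radii and functions. Take smooth functions $0\leq\chi_i\leq1$, compactly supported in $B_i$, with $\chi_i=1$ on $\theta B_i$ and $L(\chi_i)\leq2/((1-\theta)r_i)$. Set
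$$
u_\delta=u+\sum_i\chi_i\cdot(v_i-u).
$$
Since $|v_i-u|\leq3\delta r_i$ on $B_i$, we have $\norm{u_\delta-u}\leq8\delta/(1-\theta)$. Thus $u_\delta\in X_L$ for small $\delta$, and $D_{u_\delta}=D_{v_i}$ a.e. on $\theta B_i$ by (D3). As $\sigma(\theta B_i)\geq\theta^{n-1}\sigma(B_i)$, the complement of $\bigcup_i\theta B_i$ has measure at most $\beta=\delta+1-\theta^{n-1}$. By (D1),
$$
V(u_\delta)\geq\sum_i\int_{B_i}D_{v_i}\,d\sigma-2C_L\beta\geq\int F\,d\sigma-\delta-3C_L\beta.
$$
Letting $\delta\to0$ and then $\theta\to1$, we obtain $V(u)\geq\int F\,d\sigma$. The symmetric argument gives $V(u)\leq\int K_L^-(u,\|\nabla u\|)\,d\sigma$, and we conclude because $K_L^-\leq K_L^+$.
\end{proof}

To read off the properties of the kernel, we adapt the saw functions of \cite[Section 7]{CPTV2}. For a bounded open interval $I$ and $b>0$, let
$$
X(I,b)=\{u\in C^1(S^{n-1}):u(S^{n-1})\subset I,\ L(u)<b\}.
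$$
Call a subset of $\R\times\R_+$ \textit{negligible} if its projection to the first factor is Lebesgue null.

\begin{lemma}\label{l:saw}
Let $S\subset I\times(0,b)$ be a Borel set which is not negligible, and let $\varepsilon>0$. There is $u\in X(I,b)$ such that $(u,\|\nabla u\|)\in S$ outside a set of measure less than $\varepsilon$.
\end{lemma}

\begin{proof}
By the Jankov--von Neumann selection theorem \cite[Theorem 18.1]{Kechris} and Lusin's theorem, $S$ contains the graph of a continuous function $\gamma$ defined on a compact set $E\subset I$ of positive measure. Extend $\gamma$ continuously to $\R$, with values in a compact subinterval of $(0,b)$. The inverse $y$ of a primitive of $1/\gamma$ is a $C^1$ diffeomorphism of $\R$ with $y'=\gamma\circ y$. Given $\varepsilon'>0$, the Lebesgue density theorem provides $m\in\N$ and a compact interval $J\subset y^{-1}(I)$ of length $\pi/m$ in which $y^{-1}(E)$ has relative measure greater than $1-\varepsilon'$.

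Let $z_0:\R\longrightarrow J$ be an even periodic function which runs back and forth through $J$ with slopes $\pm1$. It is symmetric about $0$ and $\pi$, and crosses $J$ exactly $m$ times on $[0,\pi]$. Convolution with a narrow even mollifier gives a smooth $z:\R\longrightarrow J$ with $|z'|\leq1$ and $z'(0)=z'(\pi)=0$. On $[0,\pi]$, it agrees with $z_0$ outside finitely many intervals of total length less than $\varepsilon'$.

Fix $o\in S^{n-1}$, and let $t(x)=\dist(o,x)$ and $u=y\circ z\circ t$. Then $u\in X(I,b)$ and $\|\nabla u\|=\gamma(u)\,|z'\circ t|$. Hence $(u,\|\nabla u\|)\in S$ unless $t$ belongs to a set of length at most $(\pi+1)\varepsilon'$. The distribution of $t$ has a bounded density, so it suffices to take $\varepsilon'$ small.
\end{proof}

\begin{proposition}\label{p:kernel}
There is an admissible kernel $K$ such that $V=V_K$ on $C^1(S^{n-1})$. The function $K(\lambda,\cdot)$ is unique for a.e. $\lambda$.
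\end{proposition}

\begin{proof}
Carry out the previous constructions for every $L\in\N$. For $L,m\in\N$, an open interval $I\subset(-L,L)$ with rational endpoints and a rational $b\in(0,L]$, consider the subsets of $I\times(0,b)$ defined by each of the conditions
\begin{gather*}
K_L^+>K_L^-,\qquad K_L^+>K_{L+1}^++\tfrac1m,\qquad K_L^+<K_{L+1}^+-\tfrac1m,\\
K_L^+>\sup_{X(I,b)}V+\tfrac1m,\qquad K_L^+<\inf_{X(I,b)}V-\tfrac1m.
\end{gather*}
All of them are negligible. Otherwise, the kernels being bounded, Lemma \ref{l:saw} with a small $\varepsilon$ would give a function $u\in X(I,b)$ violating Lemma \ref{l:blowup}. Let $Z\subset\R$ be a Borel null set containing the projections of these countably many sets, and define
$$
K(\lambda,\gamma)=\begin{cases}K_L^+(\lambda,\gamma)&\text{if }\lambda\notin Z,\text{ for any integer }L>\max\{|\lambda|,\gamma\},\\ V(\lambda)&\text{if }\lambda\in Z.\end{cases}
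$$
This is a well-defined Borel function, and (K2) holds by \eqref{eq:cont}. For all $I$ and $b$ as above,
$$
\inf_{X(I,b)}V\leq K\leq\sup_{X(I,b)}V\qquad\text{on }I\times[0,b).
$$
Thus (K1) follows from Lemma \ref{l:bounded}, and (K3) from the norm continuity of $V$ at constant functions. If $u\in X_L$, then $\nabla u=0$ a.e. on $u^{-1}(Z)$, so $K(u,\|\nabla u\|)=K_L^+(u,\|\nabla u\|)$ a.e. and $V_K(u)=V(u)$.

If $K'$ is another such kernel, Lemma \ref{l:saw} shows in the same way that the sets $\{\pm(K-K')>1/m\}\cap(I\times(0,b))$ are negligible. Together with (K2), this gives the uniqueness.
\end{proof}

\section{Integral representation and final remarks}\label{s:final}

It remains to check that admissible kernels define $\tau$-continuous valuations, although they need not be continuous in $\lambda$. The mechanism is known from the study of integrals and superposition operators with measurable dependence on the function; see \cite{DBD,MM}.

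\begin{lemma}\label{l:converse}
If $n\geq2$ and $K$ is admissible, then $V_K$ is a $\tau$-continuous and $\mathbf O(n)$-invariant valuation on $\Lip$.
\end{lemma}

\begin{proof}
Invariance is clear. At almost every point, the pairs (value, gradient) of $f\vee g$ and $f\wedge g$ are those of $f$ and $g$ in some order, so $V_K$ is a valuation.

Fix $f$ and let $E=\{\nabla f\neq0\}$. We claim that if $g_m\overset\tau\rightarrow f$ and $Z_m\subset\R$ are Borel sets whose measures tend to $0$, then
\begin{equation}\label{eq:levels}
\sigma\big(E\cap g_m^{-1}(Z_m)\big)\to0.
\end{equation}
Indeed, the functions $w_m(x)=\int_0^{g_m(x)}\uno_{Z_m}(t)\,dt$ tend uniformly to $0$. Their gradients $\uno_{Z_m}(g_m)\nabla g_m$ are uniformly bounded, and therefore tend weakly to $0$ in $L^2$. Since $\nabla g_m\to\nabla f$ in $L^2$,
$$
\int_{g_m^{-1}(Z_m)}\|\nabla f\|^2\,d\sigma=\int\langle\nabla w_m,\nabla f\rangle\,d\sigma+o(1)\to0,
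$$
which implies \eqref{eq:levels}.

Now let $f_k\overset\tau\rightarrow f$, with all norms at most $L$, and let $|K|\leq C$ on $[-L,L]\times[0,L]$. Put $e_k=|K(f_k,\|\nabla f_k\|)-K(f,\|\nabla f\|)|$. By (K3), $e_k\to0$ a.e. outside $E$. By (K2) and the Scorza-Dragoni theorem, for each $m$ there is an open set $Z_m\subset\R$ of measure less than $1/m$ such that $K$ is continuous on $([-L,L]\setminus Z_m)\times[0,L]$. The Dominated Convergence Theorem then gives
$$
\limsup_{k\to\infty}\int e_k\,d\sigma\leq2C\Big(\sigma\big(E\cap f^{-1}(Z_m)\big)+\limsup_{k\to\infty}\sigma\big(E\cap f_k^{-1}(Z_m)\big)\Big).
$$
Choose $k_m\geq m$ at which the last upper limit is attained within $1/m$. Applying \eqref{eq:levels} to $g_m=f$ and to $g_m=f_{k_m}$, we see that the right-hand side tends to $0$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For every $n\geq2$, Lemma \ref{l:converse} shows that (iii) implies (ii). Norm convergence implies $\tau$-convergence, so (ii) implies (i). Assume that (i) holds and $n\geq3$, or that (ii) holds and $n=2$. Then $V$ is $\tau$-continuous, by Theorem \ref{t:homog} in the first case. Proposition \ref{p:kernel} gives an admissible kernel $K$, unique in the stated sense, with $V=V_K$ on $C^1(S^{n-1})$. Both valuations are $\tau$-continuous, so they agree on $\Lip$ by Lemma \ref{l:lusin}. The last assertion is Proposition \ref{p:circle}.
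\end{proof}

The main theorem of \cite{CPTV1} states that the $\tau$-continuous valuations invariant under $\mathbf O(n)$ and under the addition of linear functions are those given by \eqref{eq:hadwiger} below. Combining it with Theorem \ref{t:main} and Proposition \ref{p:circle}, we obtain a Hadwiger type theorem for the norm topology.

\begin{corollary}
Let $n\geq3$. A map $V:\Lip\longrightarrow\R$ is a norm continuous valuation, invariant under $\mathbf{SO}(n)$ and under the addition of linear functions, if and only if there are $c_0,c_1,c_2\in\R$ such that
\begin{equation}\label{eq:hadwiger}
V(f)=c_0+c_1\int_{S^{n-1}}f\,d\sigma+c_2\int_{S^{n-1}}\big((n-1)f^2-\|\nabla f\|^2\big)\,d\sigma.
\end{equation}
For $n=2$ this characterization is false.
\end{corollary}

Let us finish by comparing \eqref{eq:main} with the classical problem. If $m$ is a rotation invariant mean on $L^\infty(S^{n-1})$, $n\geq3$, then $V(f)=m(\|\nabla f\|)$ is a norm continuous invariant valuation. Applying \eqref{eq:main} to $g=0$ and $f=\dist(\cdot,S^{n-1}\setminus U)$, we get $m(\uno_U)\leq C\sigma(U)$ for every proper open set $U$. By outer regularity, $m$ is countably additive, and hence it is the integral with respect to $\sigma$. Thus Theorem \ref{t:homog} contains the theorem of Margulis, Sullivan and Drinfeld.

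For means, the only analytic hypothesis is boundedness. For valuations, boundedness cannot replace norm continuity in \eqref{eq:main}. To see this, take an equidistributed sequence $(y_j)$ in $S^{n-1}$ and a free ultrafilter $\omega$ on $\N$, and let
$$
\mu(A)=\lim_{N\to\omega}\frac1N\,\#\{j\leq N:y_j\in A\}.
$$
This is a finitely additive probability with $\mu(A)\leq\sigma(A)$ for closed $A$. The polynomial $f_0(x)=\sum_{i=1}^n(ix_i^2+x_i)$ is fixed by no element of $\mathbf O(n)$ other than the identity, so two functions $f_0\circ\varphi$ with different $\varphi$ agree only on a null set. Therefore
$$
V(f):=\sum_{\varphi\in\mathbf O(n)}\mu(\{f\circ\varphi=f_0\})\leq\sum_{\varphi\in\mathbf O(n)}\sigma(\{f=f_0\circ\varphi^{-1}\})\leq1.
$$
Each term of the first sum is a valuation, so $V$ is an $\mathbf O(n)$-invariant valuation with values in $[0,1]$, and $V(f_0)=1$. Let $U$ be an open set of small measure containing every $y_j$, and let $f=f_0+\dist(\cdot,S^{n-1}\setminus U)$. The term of $V(f)$ corresponding to the identity vanishes, and the others add up to at most $\sigma(U)$. Thus $V(f_0)-V(f)\geq1-\sigma(U)$, although $\norm{f-f_0}\leq\pi$ and $f=f_0$ outside $U$.

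\begin{thebibliography}{99}

\bibitem{Alberti} G. Alberti, \emph{Integral representation of local functionals}, Ann. Mat. Pura Appl. (4) 165 (1993), 49--86.

\bibitem{Banach} S. Banach, \emph{Sur le probl\`eme de la mesure}, Fund. Math. 4 (1923), 7--33.

\bibitem{BdS} Y. Benoist and N. de Saxc\'e, \emph{A spectral gap theorem in simple Lie groups}, Invent. Math. 205 (2016), 337--361.

\bibitem{BFM} G. Bouchitt\'e, I. Fonseca and L. Mascarenhas, \emph{A global method for relaxation}, Arch. Rational Mech. Anal. 145 (1998), 51--98.

\bibitem{CKP} A. Colesanti, J. Knoerr and D. Pagnini, \emph{The homogeneous decomposition of dually translation invariant valuations on Lipschitz functions on the sphere}, arXiv:2401.05913.

\bibitem{CPTV1} A. Colesanti, D. Pagnini, P. Tradacete and I. Villanueva, \emph{A class of invariant valuations on $\Lip$}, Adv. Math. 366 (2020), 107069; arXiv:1906.04118.

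\bibitem{CPTV2} A. Colesanti, D. Pagnini, P. Tradacete and I. Villanueva, \emph{Continuous valuations on the space of Lipschitz functions on the sphere}, J. Funct. Anal. 280 (2021), 108873; arXiv:2005.05419.

\bibitem{DBD} E. De Giorgi, G. Buttazzo and G. Dal Maso, \emph{On the lower semicontinuity of certain integral functionals}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) 74 (1983), 274--282.

\bibitem{Drinfeld} V. G. Drinfeld, \emph{Finitely additive measures on $S^2$ and $S^3$, invariant with respect to rotations}, Funct. Anal. Appl. 18 (1984), 245--246.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{GMP} \L. Grabowski, A. M\'ath\'e and O. Pikhurko, \emph{Measurable equidecompositions for group actions with an expansion property}, J. Eur. Math. Soc. 24 (2022), 4277--4326.

\bibitem{Grothendieck} A. Grothendieck, \emph{Sur les applications lin\'eaires faiblement compactes d'espaces du type $C(K)$}, Canad. J. Math. 5 (1953), 129--173.

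\bibitem{HK} P. Haj\l asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000), no. 688.

\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{Klain} D. A. Klain, \emph{Invariant valuations on star-shaped sets}, Adv. Math. 125 (1997), 95--113.

\bibitem{MM} M. Marcus and V. J. Mizel, \emph{Every superposition operator mapping one Sobolev space into another is continuous}, J. Funct. Anal. 33 (1979), 217--229.

\bibitem{Margulis} G. A. Margulis, \emph{Some remarks on invariant means}, Monatsh. Math. 90 (1980), 233--235.

\bibitem{Schneider} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\bibitem{Slutsky} K. Slutsky, \emph{The Borel Ruziewicz problem}, arXiv:2611.24066.

\bibitem{Sullivan} D. Sullivan, \emph{For $n>3$ there is only one finitely additive rotationally invariant measure on the $n$-sphere defined on all Lebesgue measurable subsets}, Bull. Amer. Math. Soc. (N.S.) 4 (1981), 121--123.

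\bibitem{TV} P. Tradacete and I. Villanueva, \emph{Continuity and representation of valuations on star bodies}, Adv. Math. 329 (2018), 361--391.

\bibitem{Tsang} A. Tsang, \emph{Valuations on $L^p$-spaces}, Int. Math. Res. Not. 2010, no. 20, 3993--4023.

\bibitem{Villanueva} I. Villanueva, \emph{Radial continuous rotation invariant valuations on star bodies}, Adv. Math. 291 (2016), 961--981.

\end{thebibliography}

\end{document}
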